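# A short proof of $C^1$-rigidity for $\mathbb H^{p,2}$-convex cocompact representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogachev proved that, for $p>3$, an $\mathbb H^{p,2}$-convex cocompact group whose limit set is a $C^1$ sphere of dimension $p-1$ preserves a totally geodesic copy of $\mathbb H^p$. His proof uses Zariski closures, Benoist's limit cone theorem and a classification of representations of simple Lie groups. We give a short proof by calculus and linear algebra. The key point is that such a limit set carries no invariant continuous line field. As by-products, we prove Bogachev's conjecture in signature $(p,q)$ whenever $4\nmid p$, and show that it fails in signature $(8,6)$.

## 1. Introduction

Let $V=\mathbb R^{p,q}$, with its bilinear form $\langle\cdot,\cdot\rangle$. The space $\mathbb H^{p,q-1}\subset\mathbb P(V)$ is the set of negative lines, and its boundary $\partial\mathbb H^{p,q-1}$ is the set of null lines. The negative lines in a subspace $U$ of signature $(p,1)$ form a totally geodesic copy $\mathbb H(U)$ of $\mathbb H^p$.

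A representation $\rho:\Gamma\to\mathrm{PO}(p,q)$ is *$\mathbb H^{p,q-1}$-convex cocompact* [DGK1] if it has finite kernel and discrete image, and the image acts properly discontinuously and cocompactly on a closed, properly convex set $\mathcal C\subset\mathbb H^{p,q-1}$ with nonempty interior whose ideal boundary $\overline{\mathcal C}\setminus\mathcal C$ contains no nontrivial projective segment. The *limit set* $\Lambda$ is the closure of the set of attracting fixed points of the proximal elements of $\rho(\Gamma)$.

We consider the following hypothesis.

> **(H)** We have $p\ge3$ and $q\ge2$. The group $\Gamma$ is Gromov hyperbolic with $\partial_\infty\Gamma\cong\mathbb S^{p-1}$. The representation $\rho:\Gamma\to\mathrm{PO}(p,q)$ is $\mathbb H^{p,q-1}$-convex cocompact, and $\Lambda$ is a $C^1$ submanifold of $\partial\mathbb H^{p,q-1}$.

**Theorem 1.** *Assume (H) with $q\le3$. Then $\rho(\Gamma)$ preserves a totally geodesic copy of $\mathbb H^p$, and $\Gamma/\ker\rho$ is virtually a cocompact lattice in $\mathrm{Isom}(\mathbb H^p)$.*

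### Previous results

The case $q=2$ is due to Glorieux and Monclair [GM, Theorem 1.3]. Their proof uses Benoist's limit cone theorem and the Di Scala–Leistner classification of irreducible subgroups of $\mathrm{SO}(p,2)$. Monclair [M, Theorem 3.11] proved rigidity for all $q$ when $\Lambda$ is spacelike; see also [B, Proposition 3.1].

The case $q=3$, $p>3$ is the main theorem of Bogachev [B, Theorem 1.2], and his is the only previous proof I know. He shows that the radicals of the tangent spaces of $\Lambda$ form a bundle of rank $0$ or $1$, which confines the limit cone to a wall of the Weyl chamber. He then excludes irreducible Zariski closures by a case-by-case classification of small orthogonal representations of simple Lie algebras of real rank at most two. The reducible case is reduced to [GM].

Bogachev conjectures the same conclusion whenever $p>q$ [B, Conjecture 1.1], and proves it for odd $p$ [B, Theorem 1.3].

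### What is new

The main contribution is the proof of Theorem 1. It consists of three short lemmas.

1. The tangent radical has constant rank $r\le q-2$. This statement is from [B, Propositions 2.5 and 3.2]; see [M] and [L] for related observations. We reprove it by adapting the maximum argument of [GM, Lemma 4.1].
2. There is no invariant continuous line field on $\Lambda$, so $r\ne1$. This is the new idea, and it replaces Sections 4–6 of [B].
3. If $r=0$, then $\Lambda$ bounds a copy of $\mathbb H^p$. This is Monclair's theorem. We prove it directly by rescaling at one fixed point, a classical device for Kleinian groups.

The proof uses no Zariski closures, limit cones, representation theory or entropy, and no earlier rigidity theorem. Besides the standard properties of limit sets recalled in Section 2, it needs Peano's existence theorem for ordinary differential equations and, for the word "virtually", Selberg's lemma.

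Section 5 is not needed for Theorem 1. It proves Bogachev's conjecture whenever $4\nmid p$ and gives a counterexample for $(p,q)=(8,6)$.

## 2. Standard facts and a chart

Assume (H), and put $G=\rho(\Gamma)$. By Danciger–Guéritaud–Kassel [DGK2, Theorem 1.24] (see also [BK, Fact 2.18]), there is an equivariant homeomorphism $\partial_\infty\Gamma\to\Lambda$, the set $\Lambda$ is the ideal boundary of $\mathcal C$, and $\Lambda$ is *negative*:

* **(F1)** The points of $\Lambda$ have representatives in $V$ such that $\langle v,v'\rangle<0$ whenever $v$ and $v'$ represent distinct points.

In particular, $\Lambda$ is a sphere of dimension $p-1\ge2$. The usual dynamics of a non-elementary hyperbolic group on its boundary [KB, §4] give two more facts.

* **(F2)** Every $G$-orbit in $\Lambda$ is dense.
* **(F3)** Some $g\in G$ fixes two distinct points $x_+,x_-\in\Lambda$ and satisfies $g^k\to x_+$ as $k\to+\infty$, uniformly on compact subsets of $\Lambda\setminus\{x_-\}$.

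Fix such a $g$. Take representatives $e_\pm$ of $x_\pm$ as in (F1), rescaled by positive factors so that $\langle e_+,e_-\rangle=-1$. The subspace $W=\{e_+,e_-\}^\perp$ has signature $(p-1,q-1)$. The null lines not orthogonal to $e_-$ are smoothly parametrized by $w\mapsto[\sigma(w)]$, where
$$
\sigma(w)=e_++w+\tfrac12\langle w,w\rangle e_-,\qquad w\in W .
$$
By (F1), this chart identifies $\Lambda\setminus\{x_-\}$ with a $C^1$ submanifold $M\subset W$, and $x_+$ with $0$. We make this identification from now on.

A lift of $g$ to $\mathrm O(p,q)$ multiplies $e_\pm$ by $a^{\pm1}$ for some $a\ne0$, and acts on $W$ by some $B\in\mathrm O(W)$. Hence $g$ acts in the chart by the **linear** map $A=a^{-1}B$. By (F3),
$$
AM=M,\qquad A^k\to0\ \text{ uniformly on compact subsets of }M. \tag{1}
$$
For $w\in M\setminus\{0\}$, the numbers $\langle\sigma(w),e_-\rangle=-1$ and $\langle\sigma(w),e_+\rangle=-\frac12\langle w,w\rangle$ have the same sign by (F1). Thus
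$$
\langle w,w\rangle\ge0\qquad\text{for all }w\in M. \tag{2}
$$

## 3. Three lemmas

The cone over $\Lambda$ is a $p$-dimensional $C^1$ submanifold of $V\setminus\{0\}$. Let $T_x\subset V$ be its tangent space along the line $x\in\Lambda$. Since this is a cone of null vectors, $x\subset T_x\subset x^\perp$. So the radical
$$
N_x=T_x\cap T_x^\perp
$$
contains $x$. It defines a subspace $R_x=\operatorname{Hom}(x,N_x/x)$ of the tangent space $T_x\Lambda=\operatorname{Hom}(x,T_x/x)$.

**Lemma 2.** *The spaces $R_x$ form a continuous $G$-invariant subbundle of $T\Lambda$ of rank $r\le q-2$.*

*Proof.* Invariance is clear. Since $T_x$ varies continuously, the set where $\dim N_x$ is largest is closed. It is also nonempty and invariant, so it equals $\Lambda$ by (F2). Thus $\dim N_x$ is a constant, say $r+1$. The kernels of a continuous family of bilinear forms of constant rank vary continuously, so the $R_x$ form a continuous subbundle of rank $r$.

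Put $o=e_++e_-$. We have $\langle e_-,o\rangle=-1$, and $\langle\sigma(w),o\rangle\le-1$ on $M$ by (2). So no point of $\Lambda$ is orthogonal to $o$. Choose $u\in W$ with $\langle u,u\rangle<0$. The $C^1$ function
$$
h([v])=\frac{\langle v,u\rangle}{\langle v,o\rangle}
$$
attains its maximum $m$ on $\Lambda$ at some point $x$. Put $n=u-mo$. On the cone over $\Lambda$ we have $\langle v,n\rangle=(h([v])-m)\langle v,o\rangle$, and the right side has zero differential along $x$. Hence $T_x\subset n^\perp$.

Since $\langle n,n\rangle=\langle u,u\rangle-2m^2<0$, the space $n^\perp$ has signature $(p,q-1)$. It contains the totally isotropic subspace $N_x$, so $r+1\le q-1$. ∎

**Lemma 3.** *There is no $G$-invariant continuous field of tangent lines on $\Lambda$.*

*Proof.* Suppose there is one. Since $\Lambda$ is simply connected, it is spanned by a continuous nowhere-zero vector field $X$.

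Call a $C^1$ curve $c:[0,\infty)\to\Lambda$ with $c'=X(c)$ a *trajectory*. Trajectories exist: Peano's theorem gives local solutions, compactness gives a uniform time of existence, and solutions can be concatenated. We do not need uniqueness.

Choose a linear form $\ell$ on $W$ and an open neighbourhood $O$ of $0$ in $M$ such that $\ell(X)$ does not vanish on $O$. Invariance of the line field gives:

> $(*)$ For every $\gamma\in G$, the derivative of $\ell\circ\gamma$ along $X$ does not vanish on $\gamma^{-1}O$.

*Step 1: every trajectory is dense in $\Lambda$.* Let $K$ be the closure of the image of a trajectory $c$, and suppose $K\ne\Lambda$. By (F2), some element of $G$ moves $K$ off $x_-$. Composing it with a high power of $g$ gives $\gamma\in G$ with $\gamma K\subset O$. The function $\ell\circ\gamma\circ c$ is then bounded on $[0,\infty)$. By $(*)$ and compactness of $K$, its continuous derivative is bounded away from zero. This is impossible.

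*Step 2: some trajectory stays in $M$.* Suppose a trajectory passes through $x_-$ twice. Repeating the loop between the two visits gives a periodic trajectory. Its image is a compact $C^1$ curve, which has measure zero because $\dim\Lambda\ge2$. This contradicts Step 1. So every trajectory visits $x_-$ at most once. Discarding an initial segment, we obtain a trajectory $c:[0,\infty)\to M$.

*Step 3: a nonconstant linear function is monotone along $c$.* Let $S\subset W$ be the linear span of $M$. Then $A$ restricts to an automorphism of $S$, and $\ell|_S\ne0$ because $X(0)\in S$. Fix a norm on $S^*$ and put
$$
\ell_k=\frac{(\ell\circ A^k)|_S}{\|(\ell\circ A^k)|_S\|}.
$$
A subsequence converges to a nonzero form $\ell_\infty\in S^*$. This form is nonconstant on $M$, since $M$ contains $0$ and spans $S$.

Fix $T>0$. By (1), we have $A^kc([0,T])\subset O$ for all large $k$. For these $k$, the function $\ell_k\circ c$ is monotone on $[0,T]$, by $(*)$ with $\gamma=g^k$. Hence $\ell_\infty\circ c$ is weakly monotone on $[0,T]$. As $T$ is arbitrary, it is weakly monotone on $[0,\infty)$.

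*Conclusion.* By Step 3, $\ell_\infty(c(t))$ has a limit $L\in[-\infty,\infty]$ as $t\to\infty$. By Step 1, applied to the tails of $c$, every $w\in M$ is the limit of $c(t_j)$ for some sequence $t_j\to\infty$. Therefore $\ell_\infty(w)=L$ for every $w\in M$. But $\ell_\infty$ is nonconstant on $M$, a contradiction. ∎

**Lemma 4.** *If $r=0$, then $\Lambda=\partial\mathbb H(U)$ for a $G$-invariant subspace $U\subset V$ of signature $(p,1)$.*

*Proof.* Let $E\subset W$ be the tangent space of $M$ at $0$. Then $T_{x_+}=\mathbb Re_+\oplus E$, so $r=0$ means that $E$ is nondegenerate. Every vector of $E$ is a limit of multiples of points of $M$, so the form is nonnegative on $E$ by (2). Thus $E$ is positive definite of dimension $p-1$, and its orthogonal complement $E'$ in $W$ is negative definite.

By (1), the map $B=aA$ preserves $E$, and hence also $E'$. It therefore preserves the Euclidean norm
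$$
|e+e'|^2=\langle e,e\rangle-\langle e',e'\rangle,\qquad e\in E,\ e'\in E'.
$$
So $A$ is a Euclidean similarity preserving $E$. For $w\in M\setminus\{0\}$ we get
$$
\frac{\operatorname{dist}(w,E)}{|w|}=\frac{\operatorname{dist}(A^kw,E)}{|A^kw|}\xrightarrow[k\to\infty]{}0,
$$
because $A^kw\to0$ in $M$ and $M$ is tangent to $E$ at $0$. Hence $M\subset E$.

It follows that $\Lambda\subset\partial\mathbb H(U)$, where $U=\mathbb Re_+\oplus E\oplus\mathbb Re_-$ has signature $(p,1)$. Both sets are closed connected submanifolds of dimension $p-1$, so they are equal. In particular $U$ is the span of $\Lambda$, and so it is $G$-invariant. ∎

## 4. Proof of Theorem 1

Since $q\le3$, Lemma 2 gives $r\le1$. Lemma 3 excludes $r=1$. By Lemma 4, $G$ preserves a totally geodesic copy $\mathbb H(U)$ of $\mathbb H^p$ with boundary $\Lambda$.

The lattice statement follows as in [GM, §2]. Every point of $\mathbb H(U)$ lies on a geodesic with endpoints in $\Lambda\subset\overline{\mathcal C}$. By convexity, $\overline{\mathcal C}$ contains one of the two projective segments joining these endpoints. It cannot contain the segment of positive lines, so it contains the geodesic. Thus $\mathbb H(U)$ is a closed invariant subset of $\mathcal C$, and $G$ acts on it properly discontinuously and cocompactly.

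The kernel of this action is finite. Since $G\cong\Gamma/\ker\rho$ is finitely generated and linear, Selberg's lemma gives a torsion-free subgroup of finite index. This subgroup embeds as a cocompact lattice in $\mathrm{Isom}(\mathbb H^p)$. ∎

**Remark.** The hypothesis $p\ge3$, used in Lemma 3, is necessary. Hitchin representations into $\mathrm{PO}(2,3)$ have $C^1$ limit curves with null tangent lines, and they preserve no totally geodesic $\mathbb H^2$ [GM, remark after Corollary 4.2].

## 5. Other signatures

Lemmas 2–4 hold for every $q\ge2$. We combine them with a classical theorem on plane fields [St, §27]: *if $T\mathbb S^n$ has a continuous subbundle of rank $r$ with $0<r<n$, then $n$ is odd; if moreover $n\equiv1\pmod4$, then $r=1$ or $r=n-1$.*

**Corollary 5.** *Assume (H), with $p>q$ and $4\nmid p$. Then the conclusions of Theorem 1 hold.*

*Proof.* We first identify $\Lambda$ with the standard sphere, as in [BK, Lemma 3.3] and [B, Lemma 2.4]. Split $V=V_+\oplus V_-$ orthogonally into positive and negative definite parts. Represent each point of $\Lambda$ by the vector $v=(v_+,v_-)$ with unit components and $\langle v,e_++e_-\rangle<0$. These representatives satisfy (F1), so the $C^1$ map $[v]\mapsto v_+\in\mathbb S^{p-1}$ is injective.

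They also satisfy $\langle v-v',v-v'\rangle\ge0$, that is, $|v_--v'_-|\le|v_+-v'_+|$. So the map is an immersion, and hence a $C^1$ diffeomorphism $\Lambda\to\mathbb S^{p-1}$.

Put $n=p-1$. Lemma 2 gives $r\le q-2\le n-2$. Since $n\not\equiv3\pmod4$, the theorem on plane fields gives $r\le1$. The argument of Section 4 now applies unchanged. ∎

For odd $p$ this is [B, Theorem 1.3]. The case $p\equiv2\pmod4$, $q\ge4$ was left open in [B]. The divisibility condition cannot simply be dropped.

**Proposition 6.** *Every cocompact lattice $\Gamma<\mathrm{Sp}(2,1)$ has a representation into $\mathrm{PO}(8,6)$ that satisfies (H) and preserves no totally geodesic copy of $\mathbb H^8$. Thus [B, Conjecture 1.1] fails for $(p,q)=(8,6)$.*

We use the classical Veronese construction. Compare Monclair's representations of cocompact lattices of $\mathrm{SU}(2,1)$ into $\mathrm{PO}(4,4)$ ([M]; see the introduction of [L]).

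*Proof.* Let $\mathbf K$ denote the quaternions, let $J=\operatorname{diag}(1,1,-1)$, and write $\mathrm{Sp}(2,1)=\{\gamma\in M_3(\mathbf K):\gamma^*J\gamma=J\}$. Let $V$ be the real vector space of traceless matrices $Y\in M_3(\mathbf K)$ with $JY$ Hermitian. Its elements are
$$
Y=\begin{pmatrix}P&b\\-b^*&-\operatorname{tr}P\end{pmatrix},\qquad P=P^*\in M_2(\mathbf K),\quad b\in\mathbf K^2 .
$$
Let $\rho$ be the action of $\Gamma$ on $V$ by conjugation. It preserves the form $\langle Y,Z\rangle=-\operatorname{Re}\operatorname{tr}(YZ)$. This form has signature $(8,6)$, because
$$
\langle Y,Y\rangle=2|b|^2-\operatorname{tr}(P^2)-(\operatorname{tr}P)^2 .
$$

The boundary $\partial_\infty\Gamma\cong\mathbb S^7$ is the set of quaternionic lines $v\mathbf K$ with $v^*Jv=0$. Define an equivariant map $\xi(v\mathbf K)=[Y_v]\in\mathbb P(V)$ by $Y_v=vv^*J$. For $v=(z,1)$ with $|z|=1$, the matrix $Y_v$ has $P=zz^*$ and $b=-z$. So $\xi$ is a smooth embedding. Taking sums and differences of the matrices for $z$ and $-z$ shows that its image spans $V$. Moreover,
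$$
\langle Y_u,Y_v\rangle=-|u^*Jv|^2,
$$
so the image is a negative set of null lines.

An element $\gamma\in\Gamma$ of infinite order is loxodromic. There is a basis $v_1,v_2,v_3$ of $\mathbf K^3$ with $\gamma v_i=v_i\alpha_i$ and $(|\alpha_1|,|\alpha_2|,|\alpha_3|)=(e^t,1,e^{-t})$, where $t>0$ is proportional to the translation length of $\gamma$. Write the elements of $V\oplus\mathbb RI$ as $\sum v_iy_{ij}v_j^*J$ with $(y_{ij})$ Hermitian. Then $\gamma$ acts by $y_{ij}\mapsto\alpha_iy_{ij}\bar\alpha_j$.

Hence $\rho(\gamma)$ is proximal with attracting line $\xi(v_1\mathbf K)$, and its two largest eigenvalue moduli are $e^{2t}$ and $e^t$. By cocompactness, their ratio tends to infinity along any sequence of distinct conjugacy classes.

A continuous, equivariant, transverse and dynamics-preserving boundary map, together with this divergence, characterizes $P_1$-Anosov representations ([GGKW, Theorem 4.2], [BK, Definition 2.17]). So $\rho$ is $P_1$-Anosov with limit set $\Lambda=\xi(\mathbb S^7)$. A $P_1$-Anosov representation with negative limit set is convex cocompact [DGK2, Theorem 1.24], so (H) holds.

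Finally, an invariant subspace of signature $(8,1)$ would have a negative definite invariant complement, on which all eigenvalues have modulus one. The subspace would therefore contain every attracting line, and hence $\Lambda$. This is impossible because $\Lambda$ spans $V$. ∎

## References

[B] N. Bogachev, *$C^1$-rigidity of $\mathbb H^{p,q}$-convex cocompact representations of Gromov hyperbolic groups*, arXiv:2611.03539 (2026).

[BK] J. Beyrer and F. Kassel, *$\mathbb H^{p,q}$-convex cocompactness and higher higher Teichmüller spaces*, arXiv:2305.15031.

[DGK1] J. Danciger, F. Guéritaud and F. Kassel, *Convex cocompactness in pseudo-Riemannian hyperbolic spaces*, Geom. Dedicata 192 (2018), 87–126.

[DGK2] J. Danciger, F. Guéritaud and F. Kassel, *Convex cocompact actions in real projective geometry*, Ann. Sci. Éc. Norm. Supér. (2024); arXiv:1704.08711.

[GGKW] F. Guéritaud, O. Guichard, F. Kassel and A. Wienhard, *Anosov representations and proper actions*, Geom. Topol. 21 (2017), 485–584.

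[GM] O. Glorieux and D. Monclair, *Regularity of limit sets of AdS quasi-Fuchsian groups*, arXiv:1809.10639.

[KB] I. Kapovich and N. Benakli, *Boundaries of hyperbolic groups*, Contemp. Math. 296, Amer. Math. Soc. (2002), 39–93.

[L] K. Li, *Topological obstruction for Anosov representations into $\mathrm{PO}(p,q)$*, arXiv:2610.20197 (2026).

[M] D. Monclair, *Géométrie pseudo-riemannienne, dynamique hyperbolique et représentations anosoviennes*, habilitation thesis, Université Paris-Saclay, 2025.

[St] N. Steenrod, *The Topology of Fibre Bundles*, Princeton University Press, 1951.
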